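# Sampling, counting and finding spanning hypertrees of 3-uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caracciolo, Masbaum, Sokal and Sportiello used a Pfaffian to decide whether a 3-uniform hypergraph has a spanning hypertree. We use the same Pfaffian to sample and approximately count hypertrees, by extending the Jerrum–Sinclair theorem from graph matchings to linear matroid parity with squared-determinant weights. This gives an FPRAS for the rooted spanning hyperforests of every 3-uniform hypergraph, and for spanning hypertrees whenever every pair of vertices lies in a hyperedge. We also find a spanning hypertree of an arbitrary 3-uniform hypergraph with $N$ vertices and $m$ hyperedges, if one exists, in time $O(m+N^\omega\log N)$.

## 1. Introduction

Let $H$ be a 3-uniform hypergraph with $N$ vertices and $m$ hyperedges. Repeated hyperedges are allowed. A *hyperforest* is a set of hyperedges with no cycle, regarded as spanning all vertices. A *spanning hypertree* is a connected hyperforest. A hyperforest is *rooted* by choosing one vertex in each component. Write

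- $t(H)$ for the number of spanning hypertrees;
- $f(H)$ for the number of hyperforests with exactly three components;
- $Z_k$ for the number of rooted hyperforests with $k$ hyperedges;
- $\nu$ for the maximum size of a hyperforest.

An FPRAS is a randomized algorithm that achieves relative error $\varepsilon$ with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$.

### Previous results

The main result of [CMSS] is a randomized $\tilde O(N^3)$-time test for $t(H)>0$. The problem is a special case of graphic, and hence linear, matroid parity. Lovász [L80] solved linear matroid parity in polynomial time, and Iwata and Kobayashi [IK] solved its weighted version.

*Counting.* Computing $t(H)$ is #P-complete [CMSS], although it is tractable on Pfaffian classes [GdM]. Approximation schemes are known for the two classical special cases of matroid parity.

- For matchings, Jerrum and Sinclair [JS] gave an FPRAS for the monomer–dimer partition function. They also gave one for perfect matchings when the ratio of near-perfect to perfect matchings is polynomial. This condition was removed for bipartite graphs in [JSV], and for all graphs by OpenAI in 2026 (see [LM]).
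- For matroid intersection, there is an FPRAS for common bases [CL].

I know of no corresponding result for general hypertrees or matroid parity, even under the ratio condition.

*Finding.* The best previous bounds for graphic matroid parity are $\tilde O(Nm)$ [GS], $\tilde O(N^{3/2}\sqrt m+\sqrt N\,m)$ [T], and $\tilde O(N^4)$ [CLL]. The last improves to $\tilde O(N^3)$ for hypertrees.

### New results

**Theorem 1 (counting and sampling).**

(a) Suppose $t(H)>0$ and $R\ge f(H)/t(H)$ is given. In time polynomial in $N,m,R,1/\varepsilon$, one can estimate $t(H)$ within relative error $\varepsilon$ with probability at least $3/4$. In the same time one can sample a spanning hypertree within total variation distance $\varepsilon$ of uniform.

(b) There is an FPRAS for $t(H)$ on hypergraphs in which every pair of vertices lies in a hyperedge. These include all Steiner triple systems.

(c) There is an FPRAS for $t(H)$ on tightly connected, side-transitive hypergraphs (defined in §6.2). These include the periodic $\ell\times\ell$ triangular lattice, with its faces as hyperedges.

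(d) For **every** $H$, there is an FPRAS for $\sum_k Z_k\lambda^k$, with running time also polynomial in the rational $\lambda>0$. For each fixed $\gamma>0$, there is an FPRAS for $Z_k$ whenever $k\le(1-\gamma)\nu$.

Exact counting remains #P-hard in case (b). Indeed, the count for the complete hypergraph together with $j$ copies of $H$ is a polynomial in $j$, whose coefficient of $j^{(N-1)/2}$ is $t(H)$.

Let $\omega>2$ be such that $N\times N$ matrices can be multiplied in $O(N^\omega)$ operations. One may take $\omega=2.372$.

**Theorem 2 (finding).** A maximum hyperforest of any $H$ can be found with probability at least $2/3$ in $O(m+N^\omega\log N)$ word operations. The same holds for graphic matroid parity with $N$ vertices and $m$ pairs of edges.

This improves [T] for all $m\ge N^{1.75}$. It is linear in the input size, and hence optimal, for $m\ge N^{2.38}$. For sparse inputs [T] remains faster.

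Theorem 1 rests on a more general result. A *parity instance* consists of $m$ *lines* $(a_i,b_i)$ with $a_i,b_i\in\mathbb R^d$, and weights $\lambda_i>0$. For $S\subseteq[m]$, let $A_S$ be the matrix with columns $a_i,b_i$ for $i\in S$. Put

$$w(S)=\det(A_S^{\mathsf T}A_S)\prod_{i\in S}\lambda_i,\qquad Z_k=\sum_{|S|=k}w(S),\qquad L=\max\bigl(1,\max_i w(\{i\})\bigr).$$

Call $S$ a *matching* if $w(S)>0$, and let $\nu$ be the maximum size of a matching. Put $\rho_k=Z_{k-1}/Z_k$ for $1\le k\le\nu$, and $\rho_k=\infty$ for $k>\nu$. Fischer's determinant inequality gives

$$w(S+i)\le L\,w(S).\tag{1}$$

To a hyperedge $\{u,v,v'\}$ assign the line $(e_v-e_u,\,e_{v'}-e_u)$ in $\mathbb R^N$, with weight 1. Matchings are then hyperforests. By Cauchy–Binet and total unimodularity, $w(S)$ is the number of ways to root $S$. So the two meanings of $Z_k$ agree, and $L\le3$.

Suppose $d=2n$ and $Z_n>0$. The *Jerrum–Sinclair chain* runs on the matchings of sizes $n-1$ and $n$. Distinct states are *adjacent*, written $S\sim S'$, if $|S\cup S'|=n$. With probability $1/2$ the chain holds. Otherwise it picks $(i,j)\in[m]^2$ uniformly and sets $S'=S\triangle\{i,j\}$, where $\{i,i\}=\{i\}$. If $S'$ is an adjacent state, the chain moves there with probability $\min(1,w(S')/w(S))$. This chain is reversible with respect to $w$.

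**Theorem 3 (spectral gap).** For every parity instance with $d=2n$ and $Z_n>0$, the chain has spectral gap at least

$$\frac1{72\,m^3n^2L^2(1+\rho_n)^2}.$$

The proof for graphs in [JS] unwinds alternating paths. Two hypertrees have no comparable decomposition. We instead view a test function as a perturbation of the Pfaffian, and analyse it in adaptively chosen product bases. Such bases come from quantum state discrimination [WSHV] and certification [GHO]. Here they appear only in the analysis.

**What is not proved.** I do not obtain an FPRAS for $t(H)$ on all hypergraphs. The ratio $f(H)/t(H)$ can be exponential, as it already can for graph matchings.

## 2. The Pfaffian

For the analysis of the chain, replace $a_i$ by $\sqrt{\lambda_i}\,a_i$ and subtract from $b_i$ its projection on $a_i$. This preserves $w$. So we may assume $\lambda_i=1$, $a_i\perp b_i$ and $|a_i||b_i|\le\sqrt L$.

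Throughout, $|\cdot|$ is the Euclidean norm, which for matrices is the Frobenius norm. For a scalar-, vector- or matrix-valued multi-affine polynomial $B=\sum_S B_Sx^S$, put $\|B\|^2=\sum_S|B_S|^2$.

Let

$$\Omega_i=a_ib_i^{\mathsf T}-b_ia_i^{\mathsf T},\qquad M=\sum_i x_i\Omega_i .$$

The operator norm of $\Omega_i$ is at most $\sqrt L$. For $U\subseteq[d]$ with $|U|=2k$, the principal submatrix $M_U$ satisfies Lovász's formula [L79]

$$\operatorname{Pf}M_U=\sum_{|S|=k}\det(A_{U,S})\,x^S,\tag{2}$$

where $A_{U,S}$ consists of the rows $U$ of $A_S$. It follows by expanding $(\sum_i x_i\,a_i\wedge b_i)^k/k!$, and holds over every field.

When $d=2n$, let $P=\operatorname{Pf}M$ and let $G$ be the Pfaffian adjugate of $M$. Its diagonal is zero, its other entries are $\pm\operatorname{Pf}M_{[d]\setminus\{u,v\}}$, and

$$MG=GM=PI,\qquad \partial_iP=\tfrac12\operatorname{tr}(G\Omega_i)=b_i^{\mathsf T}Ga_i.\tag{3}$$

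By (2) and Cauchy–Binet,

$$P_S^2=w(S)\quad(|S|=n),\qquad |G_S|^2=2w(S)\quad(|S|=n-1).\tag{4}$$

## 3. From pointwise inequalities to coefficient inequalities

Identify a real multi-affine polynomial $B$ with the multilinear form on $(\mathbb R^2)^m$ that takes the value $B(x)$ at $u_i=(1,x_i)$. An inequality that is homogeneous of degree two in each $u_i$, and holds at all these points, holds everywhere by scaling and continuity.

An *adaptive basis* is a complete binary tree of depth $m$ in which the two edges below each internal node are labelled by an orthonormal basis of $\mathbb R^2$. For a node $v$ of depth $k$, let $B_v$ be the form obtained by substituting the labels on the path to $v$ for $u_1,\dots,u_k$.

If $v$ has children $v0$ and $v1$, then

$$\langle B_v,B'_v\rangle=\langle B_{v0},B'_{v0}\rangle+\langle B_{v1},B'_{v1}\rangle .$$

Hence $\sum_v\|B_v\|^2=\|B\|^2$ on each level. For scalar polynomials, summing over the leaves $z$ gives $\sum_zB(z)B'(z)=\langle B,B'\rangle$.

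**Lemma 4 (equalization; cf. [WSHV, GHO]).** Let $B,B'$ be vector-valued multi-affine polynomials. There is an adaptive basis such that every node $v$ of depth $k$ satisfies

$$\|B_v\|^2-\|B'_v\|^2=2^{-k}\bigl(\|B\|^2-\|B'\|^2\bigr).$$

*Proof.* Build the tree downwards. At a node $v$, the map

$$u\mapsto\|B_v(u,\cdot)\|^2-\|B'_v(u,\cdot)\|^2$$

is a quadratic form on $\mathbb R^2$ with trace $\|B_v\|^2-\|B'_v\|^2$. Let $u,u'$ be orthonormal eigenvectors. The form equals half its trace on each of $(u\pm u')/\sqrt2$. Use these two vectors as labels. ∎

**Lemma 5 (products).** Let $B,B',C_j,D_j$ be vector-valued multi-affine polynomials. If $|B||B'|\le\sum_j|C_j||D_j|$ on $\mathbb R^m$, then

$$\|B\|\|B'\|\le\sum_j\|C_j\|\|D_j\|.$$

*Proof.* Assume $B,B'\ne0$, and apply Lemma 4 to $B/\|B\|$ and $B'/\|B'\|$. These have equal length at every leaf, so $\sum_z|B(z)||B'(z)|=\|B\|\|B'\|$. Sum the hypothesis over the leaves and use Cauchy–Schwarz. ∎

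The next lemma is the key step. It says that two polynomials with small Wronskians are nearly proportional.

**Lemma 6 (rigidity).** Let $P,Q$ be scalar multi-affine polynomials, and let $C,D$ be vector-valued ones. Suppose that $\|D\|^2<K\|P\|^2$ and

$$|P\,\partial_iQ-Q\,\partial_iP|\le|C||D|\quad\text{on }\mathbb R^m,\text{ for every }i.$$

Then $\|Q-cP\|^2\le mK\|C\|^2$ for some $c\in\mathbb R$.

*Proof.* Apply Lemma 4 to $\sqrt K\,P$ and $D$. At every node $v$,

$$\|D_v\|^2<Kp_v,\qquad\text{where } p_v=\|P_v\|^2.\tag{5}$$

In particular $p_v>0$. Put $c_v=\langle P_v,Q_v\rangle/p_v$ and

$$\delta_v=\|Q_v-c_vP_v\|^2=\|Q_v\|^2-p_vc_v^2 .$$

At a leaf, $P_v$ is a nonzero number, so $\delta_v=0$.

Fix an internal node $v$ of depth $i-1$, and use the subscripts $0,1$ for its children. Since $p_v=p_0+p_1$ and $p_vc_v=p_0c_0+p_1c_1$,

$$\delta_v-\delta_0-\delta_1=\frac{p_0p_1}{p_v}(c_1-c_0)^2.\tag{6}$$

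To bound this, apply Lemma 4 afresh, to $P_0/\sqrt{p_0}$ and $P_1/\sqrt{p_1}$ in the variables $u_{i+1},\dots,u_m$. At each leaf $z$ of this new basis,

$$P_1(z)/\sqrt{p_1}=s_zP_0(z)/\sqrt{p_0}\qquad\text{for some }s_z\in\{\pm1\}.$$

Computing $c_0$ and $c_1$ in the new basis gives

$$\sqrt{p_0p_1}\,(c_1-c_0)=\sum_zs_z\bigl(P_0(z)Q_1(z)-P_1(z)Q_0(z)\bigr).\tag{7}$$

With all arguments except $u_i$ fixed, $P$ and $Q$ are linear forms on $\mathbb R^2$. The bracket in (7) is their determinant in an orthonormal basis. Up to sign it therefore equals their determinant in the standard basis, which is the homogenized Wronskian $P\partial_iQ-Q\partial_iP$. By the hypothesis at $u_i=(1,0)$, its absolute value is at most

$$\bigl(|C_0(z)|^2+|C_1(z)|^2\bigr)^{1/2}\bigl(|D_0(z)|^2+|D_1(z)|^2\bigr)^{1/2}.$$

By Cauchy–Schwarz, (7) is at most $\|C_v\|\|D_v\|$ in absolute value. Then (5) and (6) give

$$\delta_v-\delta_0-\delta_1\le K\|C_v\|^2 .$$

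Sum over the internal nodes of the first tree. Each of the $m$ levels contributes at most $K\|C\|^2$, and the left side telescopes to $\delta_{\rm root}$. ∎

## 4. Proof of Theorem 3

Let $\phi$ be a real function on the states, extended by zero to all other sets. Write $\rho=\rho_n$ and

$$\mathcal D=\sum_{\{S,S'\}:\,S\sim S'}\min\bigl(w(S),w(S')\bigr)\bigl(\phi(S)-\phi(S')\bigr)^2.$$

Each adjacent state is proposed with probability at least $1/(2m^2)$. So it suffices to find $c$ with

$$\sum_{\text{states }S}w(S)(\phi(S)-c)^2\le36\,mn^2L^2(1+\rho)^2\,\mathcal D.\tag{8}$$

Define

$$\tilde P=\sum_S\phi(S)P_Sx^S,\qquad \tilde G=\sum_S\phi(S)G_Sx^S.$$

Their failures to satisfy (3) are

$$E=M\tilde G-\tilde PI,\qquad r_i=\partial_i\tilde P-b_i^{\mathsf T}\tilde Ga_i .$$

**Step 1: $\mathcal D$ controls these errors.** Comparing coefficients in $MG=PI$ gives

$$\Omega_iG_S=0\quad(i\in S),\qquad \sum_{i\in T}\Omega_iG_{T-i}=P_TI\quad(|T|=n).$$

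By the first identity, $E$ is multi-affine. By the second, for any number $\theta$,

$$E_T=\sum_{i\in T}\bigl(\phi(T-i)-\theta\bigr)\Omega_iG_{T-i}-\bigl(\phi(T)-\theta\bigr)P_TI .$$

Let $\mathcal F_T=\{T\}\cup\{T-i:i\in T\}$. Let $S^*$ be its heaviest member, and take $\theta=\phi(S^*)$. By (4) and Cauchy–Schwarz,

$$|E_T|^2\le(n+1)\max(2L,2n)\sum_{S\in\mathcal F_T}w(S)\bigl(\phi(S)-\phi(S^*)\bigr)^2.$$

Each nonzero summand is the term of $\mathcal D$ indexed by $\{S,S^*\}$. That pair determines $T=S\cup S^*$. Hence

$$\|E\|^2\le4n^2L\,\mathcal D.\tag{9}$$

By (3), the coefficient of $x^S$ in $r_i$ is $(\phi(S+i)-\phi(S))P_{S+i}$ if $i\notin S$, and zero otherwise. By (1), $P_{S+i}^2\le L\min(w(S),w(S+i))$. Thus $r=(r_1,\dots,r_m)$ satisfies

$$\|r\|^2\le L\,\mathcal D.\tag{10}$$

**Step 2: states of size $n$.** Multiplying the definition of $E$ by $G$ gives

$$GE=P\tilde G-\tilde PG.\tag{11}$$

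Together with (3), this yields

$$P\,\partial_i\tilde P-\tilde P\,\partial_iP=Pr_i+b_i^{\mathsf T}GEa_i .$$

The right side is at most $|P||r|+\sqrt L\,|G||E|\le|C||D|$ in absolute value, where

$$C=(r,\sqrt L\,E),\qquad D=(P,G).$$

By (9) and (10), $\|C\|^2\le5n^2L^2\mathcal D$. By (4), $\|D\|^2=(1+2\rho)\|P\|^2$. Lemma 6 with $K=2(1+\rho)$ provides $c$ such that

$$\|\tilde P-cP\|^2\le10\,mn^2L^2(1+\rho)\,\mathcal D.\tag{12}$$

**Step 3: states of size $n-1$.** By (11),

$$P(\tilde G-cG)=GE+(\tilde P-cP)G .$$

Lemma 5 gives $\|P\|\|\tilde G-cG\|\le\|G\|\bigl(\|E\|+\|\tilde P-cP\|\bigr)$. Since $\|G\|^2=2\rho\|P\|^2$,

$$\tfrac12\|\tilde G-cG\|^2\le2\rho\bigl(\|E\|^2+\|\tilde P-cP\|^2\bigr)\le28\,\rho\,mn^2L^2(1+\rho)\,\mathcal D.\tag{13}$$

By (4), the left side of (8) equals $\|\tilde P-cP\|^2+\frac12\|\tilde G-cG\|^2$. Adding (12) and (13) proves (8). ∎

## 5. Sampling and counting

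Now let $d$ be arbitrary. Let $\pi_k$ be the distribution $w(S)/Z_k$ on matchings of size $k$.

**Lemma 7.** We have $\rho_1\le\rho_2\le\cdots$.

*Proof.* Put $B_k=(\operatorname{Pf}M_U)_{|U|=2k}$. By (2) and Cauchy–Binet, $\|B_k\|^2=Z_k$. For real $x$,

$$\sum_k|B_k(x)|^2s^{d-2k}=\det(sI+M(x)).$$

The nonzero eigenvalues of $M(x)$ come in pairs $\pm\mathrm i\sigma_j$ with $\sigma_j$ real. So $|B_k(x)|^2$ is the $k$th elementary symmetric function of the $\sigma_j^2$. Newton's inequalities give $|B_{k-1}||B_{k+1}|\le|B_k|^2$. Lemma 5 then gives $Z_{k-1}Z_{k+1}\le Z_k^2$. ∎

**Proposition 8.** Let a rational parity instance, $R\ge1$ and $\varepsilon,\delta\in(0,1)$ be given. There is an algorithm, polynomial in the input length, $L$, $R$, $1/\varepsilon$ and $\log(1/\delta)$, that with probability at least $1-\delta$ returns

- an index $k^*$ with $\rho_{k^*+1}>R$, and
- estimates of $Z_0,\dots,Z_{k^*}$, each with relative error at most $\varepsilon$.

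In particular, it estimates every $Z_k$ with $\rho_k\le R$. For each such $k$, one can also sample from $\pi_k$ within total variation distance $\delta$ in the same time.

*Proof.* We first build a sampler for $\pi_k$, given one matching of size $k\ge1$ and the bound $\rho_k\le2R$.

Put $h=d-2k$. Add $h$ new coordinate vectors $e'_1,\dots,e'_h$, and the lines $(e'_j,e_u)$ of weight 1 for all $j\le h$ and $u\le d$. The new dimension is $2(k+h)$, and $L$ is unchanged. By Cauchy–Binet, the extensions of an old matching $S$ by $q$ new lines have total weight

$$w(S)\binom hq\binom{d-2|S|}q\,q!.$$

For total size $k+h$, this is nonzero only if $|S|=k$, and then it equals $h!\,w(S)$. So the full-size matchings of the new instance project to $\pi_k$.

For total size $k+h-1$, only $|S|\in\{k-1,k,k+1\}$ contributes. Hence the new instance has ratio

$$\rho'\le\binom{h+2}2\rho_k+h+\frac{Z_{k+1}}{2Z_k}\le(d+2)^2R+d+mL,$$

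where the last step uses (1).

A lazy reversible chain with gap $g$ is within $\eta$ of stationarity after $\lceil g^{-1}\log(1/(\eta\pi_{\min}))\rceil$ steps. Here $\pi_{\min}$ is the least stationary probability, and $\log(1/\pi_{\min})$ is polynomial in the input length. A stationary state has full size with probability $1/(1+\rho')$. By Theorem 3, repeating the chain and keeping the first full-size outcome gives the sampler. Its time is polynomial in the stated parameters and in the logarithm of the inverse error.

We now estimate successive ratios, as in [JS]. Start at $k=0$, where $Z_0=1$ and sampling is trivial. For $S\sim\pi_k$, the variable

$$\xi=\frac1{k+1}\sum_{i\notin S}\frac{w(S+i)}{w(S)}$$

lies in $[0,mL]$ and has mean $Z_{k+1}/Z_k$. By Hoeffding's inequality, polynomially many samples give an average $\hat\xi$ with additive error at most $\varepsilon/(8dR)$, except with probability $\delta/(2d)$.

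- If $\hat\xi<3/(4R)$, then $\rho_{k+1}>R$. Stop with $k^*=k$.
- Otherwise $\rho_{k+1}\le2R$, and $\hat\xi$ has relative error at most $\varepsilon/(4d)$. Some sample had $\xi>0$ and so supplies a matching of size $k+1$. Continue with $k+1$.

There are at most $d$ stages, so the products of the estimates have the required accuracy. By Lemma 7, the algorithm reaches every $k$ with $\rho_k\le R$. At that point the sampler for $\pi_k$ is available. ∎

No bound on $\rho_k$ needs to be known in advance: one can double $R$ until $k^*\ge k$.

**Proof of Theorem 1(a).** Here $N=2n+1$, $Z_n=N\,t(H)$ and $Z_{n-1}\le N^3f(H)$. Thus $\rho_n\le N^2R$, and $\pi_n$ is uniform on spanning hypertrees. Apply Proposition 8. ∎

**Proof of Theorem 1(d).** For the sum, take $R=2\max(1,\lambda)/\varepsilon$. By Lemma 7, each term after index $k^*$ is at most $\varepsilon/2$ times its predecessor. These terms contribute at most an $\varepsilon$ fraction of the sum, and Proposition 8 estimates all the others. Rescale $\varepsilon$.

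For $1\le k\le(1-\gamma)\nu$, Lemma 7 and (1) give

$$\rho_k^{\,\nu-k+1}\le\rho_k\cdots\rho_\nu=Z_{k-1}/Z_\nu\le(3m)^\nu .$$

So $\rho_k\le(3m)^{1/\gamma}$, and Proposition 8 applies. ∎

## 6. Two classes with a polynomial ratio

We bound $f(H)/t(H)$ polynomially in cases (b) and (c). We may assume that $N=2n+1\ge3$ and $t(H)>0$. If $t(H)=0$, the algorithm never finds a spanning hypertree, and we output zero.

### 6.1 Every pair is covered

**Lemma 9.** Suppose every pair of vertices lies in a hyperedge. Then any three-component hyperforest $F$ can be turned into a spanning hypertree by deleting at most two hyperedges and adding at most three.

This gives $f(H)\le N^3(m+1)^2\,t(H)$, and hence Theorem 1(b).

*Proof.* If some hyperedge meets all three components, add it. Assume there is none.

A *chord* of a component is a hyperedge with two vertices in that component (its *ends*) and one outside (its *tip*). Deleting $e\in F$ cuts its component into three *branches*. A chord *crosses* $e$ if its ends lie in different branches, and that pair of branches is its *type*. Call $e$ *split* if chords of at least two types cross it.

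We twice use an elementary fact:

$(*)$ If two labellings of a set are both nonconstant, then some two elements differ in both labels.

*Step 1.* Suppose the chords crossing a split edge $e$ have tips in both other components. By $(*)$, two of them differ both in type and in the component of the tip. Replacing $e$ by these two chords gives a spanning hypertree. So we may assume that, for each split edge, all these tips lie in one component. Call it the *colour* of the edge.

*Step 2.* Let $B$ be a component or a branch that contains no split edge. We claim that some vertex of $B$ is not an end of any chord with both ends in $B$.

Suppose $B$ contains $q$ edges of $F$, so that it has $2q+1$ vertices. For each of these edges that is crossed by a chord, mark its two vertices in the branches of its unique type. At most $2q$ vertices are marked. If a chord has ends $y,y'\in B$, it crosses the first edge of the path from $y$ to $y'$, so $y$ is marked. Any unmarked vertex proves the claim.

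*Step 3.* Some component $Y$ has a split edge. Otherwise, take vertices as in Step 2 from two different components. No hyperedge could contain both.

A *twig* is a branch of a split edge that contains no split edge. By minimality, every branch of a split edge contains a twig. So $Y$ has three disjoint twigs. By Step 2, each twig has a *special* vertex: every chord with an end there crosses the twig's split edge.

Two of these three twigs have split edges of the same colour $W$. Let $y,y'$ be their special vertices, and let $e$ be the split edge of the twig containing $y$. Then $y$ and $y'$ lie in different branches of $e$. Let $X$ be the third component.

*Step 4.* Let $x\in X$. A hyperedge containing $x$ and $y$ cannot be a chord with end $y$, since such chords have their tips in $W$. So it is a chord with end $x$ and tip $y$. The same holds for $y'$.

By Step 2, $X$ therefore has a split edge, and hence a twig. Let $e'$ be the split edge of this twig, and take $x$ to be its special vertex. Then $e'$ is crossed by chords with tips $y$ and $y'$, so its colour is $Y$. By $(*)$, two chords crossing $e'$ differ both in type and in the branch of $e$ containing the tip.

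Delete $e$ and $e'$, and add these two chords. They join all three branches of $e'$ with two branches of $e$. Since $e$ is split, some chord joins one of these two branches to the third branch of $e$, and its tip lies in $W$. Add this chord too. The result is connected and has $n$ hyperedges on $2n+1$ vertices, so it is a spanning hypertree. ∎

### 6.2 Symmetric hypergraphs

A *side* is a pair of vertices contained in a hyperedge. Call $H$ *side-transitive* if its automorphism group is transitive on sides. Call it *tightly connected* if any two sides are linked by a sequence of sides in which consecutive ones lie in a common hyperedge.

We prove that $f(H)\le36m^4\,t(H)$ for such $H$, which gives Theorem 1(c). This is an analogue of the bound for lattice matchings in [KRS].

Delete one vertex's coordinate from all vectors. Then $d=2n$ and $\|P\|^2=t:=t(H)$. Identify each side with its signed incidence vector, and put $g(a,c)=\|a^{\mathsf T}Gc\|$.

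Apply (2) and (3) with $(a,c)$ as an extra line. They show that $g(a,c)^2$ counts the three-component hyperforests that become connected when the sides $a$ and $c$ are added. So $g$ is invariant under automorphisms. Let $\mu$ be its maximum over pairs of sides. Since $t>0$, we have $\mu>0$.

Differentiating $M^{-1}=G/P$ gives

$$G\Omega_iG=G\,\partial_iP-P\,\partial_iG .$$

If $a,b$ are two sides of hyperedge $i$, then $\Omega_i=\pm(ab^{\mathsf T}-ba^{\mathsf T})$. Multiply the identity by sides $c^{\mathsf T}$ on the left and $c'$ on the right. Differentiation does not increase $\|\cdot\|$ on multi-affine polynomials, so Lemma 5 gives

$$g(c,a)\,g(b,c')\le g(c,b)\,g(a,c')+2\sqrt t\;g(c,c').$$

By transitivity we can choose $c'$ with $g(b,c')=\mu$. It follows that $g(c,a)\le g(c,b)+2\sqrt t$. Since $g(c,c)=0$, tight connectivity gives $\mu\le2m\sqrt t$.

Finally, $H$ is connected, so every three-component hyperforest becomes connected on adding some two sides. Hence $f(H)\le(3m)^2\mu^2\le36m^4t$. ∎

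## 7. Proof of Theorem 2

We combine the inverse-matrix test and recursive elimination of [MS, CLL] with the random filtering used for maximal matchings in [LMSV].

**Setup.** Represent graph edges by signed incidence vectors, which have at most two nonzero entries. A matching is a set of lines whose vectors are independent. Remove duplicate lines by radix sort, so that $m\le N^4$. Work in $\mathbb F_p$, where $p$ is a prime of order $N^{C}$ for a sufficiently large constant $C$.

Evaluate $M$ at a random point, in time $O(m+N^2)$. Find a row basis $U$ in time $O(N^\omega)$. Since $M$ is skew-symmetric, $M_U$ is nonsingular. By (2) and the Schwartz–Zippel lemma, $|U|=2\nu$ except with probability $N/p$.

Restrict all vectors to $U$ and put $n=|U|/2$. The restricted instance has a matching of size $n$, and it suffices to find one. Call $J$ *extendable* if it lies in such a matching. By (2), this is equivalent to $\partial_JP\not\equiv0$, where $\partial_J=\prod_{i\in J}\partial_i$. Call $i$ *addable* if $i\notin J$ and $J+i$ is extendable.

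**Algorithm.** Start with $J=\varnothing$ and all lines *live*. Repeat the following until no line is live.

1. Draw $4n$ independent uniform live lines. Scan them in order, adding each to $J$ if it is addable at that moment.
2. Discard every live line that is not addable.

A line that is not addable never becomes addable. So the final $J$ is a maximal extendable set, and has size $n$.

**Progress.** Fix a round, and let $q_s$ be the fraction of its live lines that are addable after $s$ draws. The expected number of lines added is $\sum_{s<4n}\mathbb E q_s$, and this is at most $n$. Since $q_s$ is nonincreasing, $\mathbb E q_{4n}\le1/4$.

After $j$ rounds, the expected number of live lines is therefore at most $m4^{-j}$. The expected number of rounds is $O(\log N)$. The expected total number of tests in step 2 is $O(m)$.

**Implementing the tests.** Evaluate $M$ at a fresh random point and compute $M^{-1}$. Put $\Gamma_J=A_J^{\mathsf T}M^{-1}A_J$. Then

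$$P\cdot\operatorname{Pf}\Gamma_J=\pm\operatorname{Pf}\begin{pmatrix}M&A_J\\-A_J^{\mathsf T}&0\end{pmatrix}=\pm\,\partial_JP.$$

The first equality is the Schur complement formula. The second is (2), applied after pairing each column of $A_J$ with its own new coordinate vector. So we test extendability by testing whether $\Gamma_J$ is nonsingular.

With exact tests, every round after the first adds a line. The algorithm then makes $N^{O(1)}$ tests, and their sequence does not depend on the evaluation point. By Schwartz–Zippel and a union bound, with probability at least $0.99$ the matrix $M$ is invertible and all numerical tests give the exact answers.

For step 1, list $J$ followed by the sampled lines, and form $\Gamma$ for this list. By sparsity this takes $O(n^2)$ time. A line is accepted exactly when its $2\times2$ diagonal block is nonzero in the Schur complement with respect to the earlier accepted lines. A repeat of an accepted line has a zero block.

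Process the first half of the list recursively. Then compute the Schur complement on the second half with respect to the lines just accepted, and process that half recursively. The cost satisfies $T(s)=2T(s/2)+O(s^\omega)$, so it is $O(n^\omega)$.

For step 2, compute

$$M^*=M^{-1}-M^{-1}A_J\Gamma_J^{-1}A_J^{\mathsf T}M^{-1}$$

in time $O(n^\omega)$. By the same Schur complement criterion, line $i$ passes the test exactly when $a_i^{\mathsf T}M^*b_i\ne0$. By sparsity this takes constant time per line.

The expected total cost is $O(m+N^\omega\log N)$. Stop after a sufficiently large constant multiple of this bound. By Markov's inequality, the algorithm succeeds with probability at least $2/3$. The output can be checked to be a matching, so repetition reduces the error exponentially. ∎
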